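\documentclass[journal,twocolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bj}{{\bar{\jmath}}}
\newcommand{\Cc}{C_{\sf comp}}
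\newcommand{\Cl}{C_{\sf lin}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title{Computation in Multicast Networks: \\ Alignment Profiles and Exact Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In function multicast, every receiver of a network wants the sum of the sources held by the transmitters. Suh, Goela and Gastpar found the capacity of this problem for symmetric two-user Avestimehr-Diggavi-Tse (ADT) networks. They left open asymmetric two-user networks, general channel matrices, and a gap for $L\geq 3$ symmetric users. In this work, the modulo-$2$ problem is solved for every two-user linear deterministic network and for every symmetric $L$-user ADT network. For two users and \emph{arbitrary} binary channel matrices, the computation capacity is the value of an explicit linear program in four variables, and a linear code attains it. For a non-degenerate ADT network this value is $\min\{n_{11},n_{12},n_{21},n_{22},\frac13\max(n_{11}+n_{22},n_{12}+n_{21})\}$. For $L\geq3$ symmetric users with $m\neq n$, the capacity is $\min\{m,n,\frac12\max(m,n)\}$. Over odd prime fields, the two-user ADT formula still holds and the linear program gives the capacity of linear codes, but nonlinear codes can do strictly better on a scalar network.
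\end{abstract}

\section{Introduction}

A receiver that needs only a function of remote data can often be served faster than one that needs the data. K\"orner and Marton showed this for the modulo-$2$ sum of two sources~\cite{KM}, and Nazer and Gastpar showed that a linear multiple-access channel can carry out the addition itself~\cite{NG}. A second receiver makes the problem harder, because signals that add up correctly at one receiver need not do so at the other.

Suh, Goela and Gastpar~\cite{SGG} studied this conflict in the ADT deterministic model~\cite{ADT}, in which transmitter $i$ reaches receiver $j$ on $n_{ij}$ signal levels. Consider a symmetric network with $n$ levels on the direct links and $m\neq n$ levels on the cross links. For two users they proved that the computation capacity is $\min\{m,n,\frac23\max(m,n)\}$. For $L\geq3$ users they placed the coefficient of $\max(m,n)$ between $\frac12$ and $\frac{L}{2L-1}$. For asymmetric two-user networks they gave an upper bound and conjectured that it can be loose. They also raised the question of arbitrary channel matrices, to which their network decomposition does not apply.

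In this paper, we determine the computation capacity of every binary two-user network, with no assumption on its four channel matrices. In a linear code, each computed sum is aligned at both receivers, at the first only, at the second only, or at neither. We call the four corresponding rates the \emph{alignment profile}. A Hall-type theorem for spaces of matrices tells us exactly which profiles can be realized. For the converse, we assign a profile to an arbitrary code by means of four entropies, and we show that it obeys the same constraints. Solving the resulting linear program gives a closed form for all asymmetric ADT networks. A separate argument closes the gap for $L\geq 3$: the coefficient is $\frac12$ as soon as there are three users.

We also consider sums modulo an odd prime $p$. The two-user ADT formula holds for every $p$, and the $L$-user formula holds whenever $L>p$. In the other cases treated here we determine the capacity of linear codes, but not always the capacity of general codes. The two can differ: for every odd $p$ we give a scalar two-user network on which linear codes are suboptimal.

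{\bf Related Work:} The closest work is~\cite{SGG}, from which we take the model, the idea of function alignment, and the idea of bounding the entropy of the outputs given the desired sum. Linear codes for the symmetric model were studied in~\cite{GSG}, and a two-way version in~\cite{ShinSuh}. Dong, Sun and Jafar~\cite{DSJ} recently solved an analog Gaussian version with two users. For \emph{generic} channels with $M_1,M_2$ transmit and $N_1,N_2$ receive antennas, they obtained $\min\{M_1,M_2,N_1,N_2,\frac13\max(M_1+M_2,N_1+N_2)\}$ degrees of freedom. Our ADT formula has a similar shape, but ADT matrices are far from generic, and arbitrary matrices bring in further constraints. In a distributed source coding problem, Sun~\cite{Sun1,Sun2} has related computation capacity to the geometry of subspace configurations, and has shown that it can depend on a cross-ratio and on its relation to the prime field. The parameter $\theta$ below plays a comparable role. Rai and Dey~\cite{RaiDey} showed that linear codes can be insufficient in multi-hop sum-networks. The Hall-type theorem that we use comes from the theory of non-commutative rank~\cite{FR,IQS}.

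\section{Model}
\label{sec:model}

Let $p$ be a prime and $\F=\F_p$. The modulo-$2$ problem is the case $p=2$. In one use of an $L$-transmitter $L$-receiver linear deterministic network, transmitter $i$ sends a vector $X_i$ over $\F$ and receiver $j$ observes
\begin{align}
Y_j=\bH_{1j}X_1+\cdots+\bH_{Lj}X_L .
\end{align}
The matrices $\bH_{ij}$ are fixed, known to all nodes, and of any compatible sizes. An \emph{ADT network} has $\bH_{ij}={\bf G}^{q-n_{ij}}$, where $q=\max_{i,j}n_{ij}$ and ${\bf G}$ is the $q$-by-$q$ down-shift matrix.

Transmitter $i$ maps a source block $W_i\in\F^K$ to $N$ channel inputs. The blocks are independent and uniform. Every receiver must estimate $W:=W_1+\cdots+W_L$ from its $N$ outputs. The computation capacity $\Cc$ is the supremum of the rates $K/N$ at which all error probabilities can be driven to zero as $N\to\infty$. When a code is under discussion, $X_i$ and $Y_j$ denote whole blocks of length $N$, and channel matrices act on each symbol of a block.

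A \emph{linear code} consists of encoders $X_i=\bV_iW_i$ and decoders $\bU_j$ with $\bU_j\bH_{ij}\bV_i=\bI_K$ for all $i,j$. Such a code makes no errors. The supremum of the rates of linear codes is denoted by $\Cl$.

Entropies are taken to base $p$. Along any reliable sequence of codes, Fano's inequality provides $\epsilon=o(N)$ such that for all $i,j$,
\begin{align}
\label{eq:fano}
H(W|Y_j)\leq\epsilon,\qquad H(W_i|\bH_{ij}X_i)\leq\epsilon .
\end{align}
The second bound follows from the first by conditioning on all sources other than $W_i$.

\begin{definition}[\cite{SGG}]
A two-user ADT network is \emph{degenerate} if $n_{11}+n_{22}=n_{12}+n_{21}$, and \emph{non-degenerate} otherwise.
\end{definition}

Degenerate networks have $\Cc=\min_{i,j}n_{ij}$~\cite[Theorem~1]{SGG}, so we need not treat them separately.

\section{Main Results}

\subsection{2-by-2 Network}

For $j\in\{1,2\}$, write $\bj=3-j$. The single-use input pairs that cancel at receiver $j$ form the subspace
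\begin{align*}
\cN_j=\{(x_1,x_2):\bH_{1j}x_1+\bH_{2j}x_2=0\}.
\end{align*}
Such a pair lets two source symbols arrive at receiver $j$ already added. Put $\cN_0=\cN_1\cap\cN_2$, and let $\cN_3$ be the space of all input pairs. In the output space of receiver $j$, define
\begin{align*}
\cA_{ij}&=\im\bH_{ij},\qquad \cI_j=\cA_{1j}\cap\cA_{2j},\\
\cO_j&=\{\bH_{1j}x_1:(x_1,x_2)\in\cN_0\},\\
\cL_j(\theta)&=\{\bH_{1j}x_1+\theta\bH_{2j}x_2:(x_1,x_2)\in\cN_{\bj}\},\ \ \theta\in\F,\\
\cL_j(\infty)&=\{\bH_{2j}x_2:(x_1,x_2)\in\cN_{\bj}\},\\
\cL_j&=\cL_j(0)+\cL_j(\infty).
\end{align*}
The $\cL$-spaces describe what leaks into receiver $j$ when signals are aligned at the other receiver. Note that $\cL_j(\theta)\subseteq\cL_j$ for every $\theta$.

\begin{definition}[Alignment Profile]
\label{def:profile}
A \emph{profile} is a vector $(k_0,k_1,k_2,k_3)$ of nonnegative reals. Its rate is $k=k_0+k_1+k_2+k_3$. For $\Theta\subseteq\F\cup\{\infty\}$, the profile is \emph{$\Theta$-feasible} if for all $i,j\in\{1,2\}$ and $\theta\in\Theta$,
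\begin{align}
k_0&\leq\dim\cO_j, \tag{P1}\\
k_0+k_j&\leq\dim\cI_j, \tag{P2}\\
k_{\bj}&\leq\dim\cL_j(1), \tag{P3}\\
k_0+k_{\bj}&\leq\dim(\cO_j+\cL_j(\theta)), \tag{P4}\\
k_0+k_j+k_{\bj}&\leq\dim(\cI_j+\cL_j(\theta)), \tag{P5}\\
k_0+2k_{\bj}&\leq\dim\cL_j, \tag{P6}\\
k_0+k_j+2k_{\bj}&\leq\dim(\cI_j+\cL_j), \tag{P7}\\
k&\leq\dim\cA_{ij}, \tag{P8}\\
k+k_{\bj}&\leq\dim(\cA_{ij}+\cL_j), \tag{P9}\\
k+k_{\bj}+k_3&\leq\dim(\cA_{1j}+\cA_{2j}). \tag{P10}
\end{align}
The largest rate of a $\Theta$-feasible profile is denoted by $\Lambda(\Theta)$.
\end{definition}

\begin{theorem}[Arbitrary Channel Matrices]
\label{thm:general}
For every two-user network over $\F$,
\begin{align}
\Cl=\Lambda(\F\cup\{\infty\})\leq\Cc\leq\Lambda(\{0,1,\infty\}),
\end{align}
and $\Cl$ is attained by a code of finite length. In particular, for $p=2$,
\begin{align}
\Cc=\Cl=\Lambda(\{0,1,\infty\}).
\end{align}
\end{theorem}
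\begin{proof}
Section~\ref{sec:converse} proves the upper bound on $\Cc$, and Section~\ref{sec:achievability} determines $\Cl$.
\end{proof}

\begin{theorem}[Asymmetric ADT Network]
\label{thm:adt}
Let $D=\max(n_{11}+n_{22},\,n_{12}+n_{21})$. For every prime $p$ and every non-degenerate two-user ADT network,
\begin{align}
\Cc=\Cl=\min\Big\{n_{11},n_{12},n_{21},n_{22},\frac D3\Big\}.
\end{align}
\end{theorem}
\begin{proof}
See Section~\ref{sec:adt}.
\end{proof}

\begin{remark}[Comparison to Earlier Bounds]
The symmetric case of Theorem~\ref{thm:adt} is~\cite[Theorem~3]{SGG}. The upper bound in~\cite[Theorem~2]{SGG} has $\max(n_{11},n_{21})+\max(n_{12},n_{22})$ in place of $D$, and this is never smaller than $D$. For $(n_{11},n_{12},n_{21},n_{22})=(3,3,4,5)$, the authors of~\cite{SGG} obtained $\frac83\leq\Cc\leq3$ and suspected that the upper bound is loose. Indeed $\Cc=\frac83$. Exchanging the roles of transmitters and receivers in their bound would not be enough in general: for $(10,9,9,7)$ both versions give $\frac{19}{3}$, whereas $\Cc=6$. $\square$
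\end{remark}

The linear program also has a closed form when all links are invertible.

\begin{corollary}[Invertible Links]
\label{cor:invertible}
Let $p=2$, and let the $\bH_{ij}$ be invertible $n$-by-$n$ matrices. Put ${\bf T}=\bH_{11}\bH_{12}^{-1}\bH_{22}\bH_{21}^{-1}$ and $r_\ell=\rank\big(({\bf T}-\bI)^\ell\big)$. Then
\begin{align}
\Cc=n-\max\Big\{\frac{r_1}{3},\frac{r_1-r_2}{2}\Big\}.
\end{align}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:invertible}.
\end{proof}

The next theorem shows that the last assertion of Theorem~\ref{thm:general} fails for every odd prime.

\begin{theorem}[Nonlinear Gain]
\label{thm:nonlinear}
Let $p$ be odd and $\lambda\in\F\setminus\{0,1\}$. The scalar network $Y_1=X_1+X_2$, $Y_2=X_1+\lambda X_2$ has $\Cl=\frac12$ and $\Cc>0.515$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:nonlinear}.
\end{proof}

\subsection{$L$-by-$L$ Network}

The symmetric ADT network has $n_{jj}=n$ and $n_{ij}=m$ for $i\neq j$. If $m=n$, all receivers see the same signal and $\Cc=n$.

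\begin{theorem}[$L$-by-$L$ Symmetric Network]
\label{thm:Luser}
Let $L\geq3$ and $m\neq n$. For every prime $p$,
\begin{align}
\label{eq:Luser}
\Cl=\min\Big\{m,n,\frac12\max(m,n)\Big\}.
\end{align}
If $L>p$, then $\Cc=\Cl$. In particular, \eqref{eq:Luser} is the computation capacity for the modulo-$2$ sum for every $L\geq3$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:Luser}.
\end{proof}

\begin{remark}
The rate~\eqref{eq:Luser} was achieved in~\cite[Theorem~4]{SGG}, where it was shown to be optimal in the limit $L\to\infty$. The new part is the converse for finite $L$. In the binary model the coefficient of $\max(m,n)$ falls from $\frac23$ to $\frac12$ when a third user joins, and then stays there. $\square$
\end{remark}

\section{Converse Proof of Theorem~\ref{thm:general}}
\label{sec:converse}

Fix a code satisfying~\eqref{eq:fano}. Its profile, before division by $N$, is defined by
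\begin{align*}
\kappa_0&=H(W_1|W,Y_1,Y_2), & \kappa_1&=H(Y_2|W,Y_1),\\
\kappa_2&=H(Y_1|W,Y_2), & \kappa_3&=I(Y_1;Y_2|W).
\end{align*}
Given $W$, either source determines the other, and hence both outputs. Also, each source is independent of $W$. The chain rule therefore gives, for all $i,j$,
\begin{align}
\kappa_0+\kappa_j&=H(W_i|W,Y_j), \label{eq:id1}\\
\kappa_{\bj}+\kappa_3&=H(Y_j|W), \label{eq:id2}\\
\kappa_0+\kappa_1+\kappa_2+\kappa_3&=H(W_i|W)=K. \label{eq:id3}
\end{align}

Fix a receiver $j$ and write $A_i=\bH_{ij}X_i$, so that $Y_j=A_1+A_2$. For a subspace $\cQ$ of its single-use output space, let $[\,\cdot\,]$ denote reduction of each of the $N$ symbols modulo $\cQ$. We bound the quantity
\begin{align*}
u_i(\cQ):=H(W_i\,|\,[A_i])
\end{align*}
from both sides.

\begin{lemma}
\label{lem:upper}
For $i=1,2$:
\begin{enumerate}
\item[(U1)] $u_i(\cQ)\leq N\dim\cQ+\epsilon$ for every $\cQ$.
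\item[(U2)] $u_i(\cQ)+\kappa_{\bj}\leq N\dim\cQ+\epsilon$ if $\cQ\supseteq\cL_j(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (U1), we have $u_i(\cQ)\leq H(A_i|[A_i])+H(W_i|A_i)$, and we apply~\eqref{eq:fano}.

For (U2), two input pairs that give the same $Y_{\bj}$ differ by an element of $\cN_{\bj}^N$. Their outputs at receiver $j$ then differ by an element of $\cL_j(1)^N\subseteq\cQ^N$. Thus $[Y_j]$ is a function of $Y_{\bj}$, and
\begin{align*}
N\dim\cQ&\geq H(Y_j|[Y_j])\\
&=H(W|[Y_j])-H(W|Y_j)+H(Y_j|W,[Y_j])\\
&\overset{(a)}{\geq}H(W|[A_i],W_{3-i})-\epsilon+H(Y_j|W,Y_{\bj})\\
&\overset{(b)}{=}u_i(\cQ)-\epsilon+\kappa_{\bj}.
\end{align*}
Step $(a)$ uses~\eqref{eq:fano} and the fact that $[Y_j]$ is determined by $([A_i],W_{3-i})$ and also by $Y_{\bj}$. Step $(b)$ uses the independence of the sources.
\end{proof}

\begin{lemma}
\label{lem:lower}
Put $\theta_1=0$ and $\theta_2=\infty$. For $i=1,2$:
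\begin{enumerate}
\item[(L1)] $u_i(\cQ)\geq\kappa_0$ if $\cQ\supseteq\cO_j$.
\item[(L2)] $u_i(\cQ)\geq\kappa_0+\kappa_j$ if $\cQ\supseteq\cI_j$.
\item[(L3)] $u_i(\cQ)\geq\kappa_0+\kappa_{\bj}$ if $\cQ\supseteq\cL_j(\theta_i)$.
\item[(L4)] $u_i(\cQ)\geq K-\kappa_3$ if $\cQ\supseteq\cI_j+\cL_j(\theta_i)$.
\item[(L5)] $u_i(\cQ)=K$ if $\cQ\supseteq\cA_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $(x_1,x_2)\mapsto\bH_{ij}x_i$ sends $\cN_0$, $\cN_j$ and $\cN_{\bj}$ onto $\cO_j$, $\cI_j$ and $\cL_j(\theta_i)$, respectively. Under the hypotheses of (L1), (L2) and (L3), the variable $[A_i]$ is therefore a function of $(Y_1,Y_2)$, of $Y_j$, and of $Y_{\bj}$, respectively. These three statements now follow from the definition of $\kappa_0$ and from~\eqref{eq:id1}.

In (L4), $[A_i]$ is a function of $Y_1$ and also a function of $Y_2$. It is moreover a function of $W_i$, which is independent of $W$. Hence
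\begin{align*}
\kappa_3\geq H([A_i]\,|\,W)=H([A_i])=K-u_i(\cQ).
\end{align*}
In (L5), $[A_i]$ is zero.
\end{proof}

For each of (P1)--(P9), take $\cQ$ to be the subspace on its right-hand side and combine the two lemmas as follows. In the rows with $\theta\in\{0,\infty\}$, choose $i$ so that $\theta_i=\theta$.
\begin{center}
\begin{tabular}{lcc}
\hline
Constraint & Lemma~\ref{lem:upper} & Lemma~\ref{lem:lower}\\
\hline
(P1) & (U1) & (L1)\\
(P2) & (U1) & (L2)\\
(P3) & (U2) & $u_i\geq0$\\
(P4), $\theta\in\{0,\infty\}$ & (U1) & (L3)\\
(P4), $\theta=1$ & (U2) & (L1)\\
(P5), $\theta\in\{0,\infty\}$ & (U1) & (L4)\\
(P5), $\theta=1$ & (U2) & (L2)\\
(P6) & (U2) & (L3)\\
(P7) & (U2) & (L4)\\
(P8) & (U1) & (L5)\\
(P9) & (U2) & (L5)\\
\hline
\end{tabular}
\end{center}
By~\eqref{eq:id3}, each row shows that $(\kappa_\tau/N)_{\tau=0}^3$ satisfies the named constraint up to an error $\epsilon/N$. The same holds for (P10), because \eqref{eq:fano} and~\eqref{eq:id2} give
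\begin{align*}
N\dim(\cA_{1j}+\cA_{2j})&\geq I(W;Y_j)+H(Y_j|W)\\
&\geq K-\epsilon+\kappa_{\bj}+\kappa_3 .
\end{align*}
The vectors $(\kappa_\tau/N)$ are nonnegative and bounded. Any limit point is a $\{0,1,\infty\}$-feasible profile, and its rate is the rate of the codes. Hence $\Cc\leq\Lambda(\{0,1,\infty\})$.

\section{Achievability Proof of Theorem~\ref{thm:general}}
\label{sec:achievability}

We first prove a packing lemma for a single receiver. We then show that the two receivers can be served at once, and finally that no linear code does better.

\subsection{A Packing Lemma}

For a linear space $\cB$ of matrices and a subspace $\cU$, let $\cB(\cU)$ be the span of all ${\bf B}u$ with ${\bf B}\in\cB$ and $u\in\cU$. We use the following published result; see~\cite[Theorem~1]{FR} together with~\cite[Theorem~1.5 and Corollary~1.7]{IQS}. The cited corollary covers small fields.

\begin{lemma}[\cite{FR,IQS}]
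\label{lem:ncrank}
Let $\cB$ be a linear space of $s$-by-$s$ matrices over a finite field $\F$. Suppose that $\dim\cB(\cU)\geq\dim\cU$ for every subspace $\cU\subseteq\F^s$. Then for some $d\geq1$ there is an invertible $ds$-by-$ds$ matrix whose $d^2$ blocks of size $s$-by-$s$ all lie in $\cB$.
\end{lemma}

Let $\cY$ be a finite-dimensional space over $\F$. For each $\tau$ in a finite set of \emph{types}, let $\cM_\tau$ be a linear space of maps $\F^{c_\tau}\to\cY$, and let $k_\tau\geq0$ be rational. An element of $\cM_\tau^N$ is a map $\F^{c_\tau}\to\cY^N$, that is, a list of $c_\tau$ columns. A \emph{packing of length $N$} is a choice of $Nk_\tau$ elements of $\cM_\tau^N$ for each $\tau$, such that all their columns together are linearly independent.

\begin{lemma}[Packing]
\label{lem:packing}
A packing of some length exists if and only if
\begin{align}
\label{eq:hall}
\sum_\tau k_\tau\dim\cC_\tau\leq\dim\sum_\tau\cM_\tau(\cC_\tau)
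\end{align}
for all choices of subspaces $\cC_\tau\subseteq\F^{c_\tau}$. A packing of length $N$ yields one of every length divisible by $N$.
\end{lemma}
\begin{proof}
In a packing, the images of the $\cC_\tau$ under the chosen maps span a space of dimension $N\sum_\tau k_\tau\dim\cC_\tau$ inside $(\sum_\tau\cM_\tau(\cC_\tau))^N$. So \eqref{eq:hall} is necessary.

Conversely, let $N_1$ be a common denominator of the $k_\tau$. Consider block matrices with $N_1$ block rows and with $N_1k_\tau$ block columns of each type $\tau$. Let $\cB$ be the space of those in which every block of a type-$\tau$ column lies in $\cM_\tau$. Given a subspace $\cU$ of the domain, let $\cC_\tau$ be the span of all type-$\tau$ blocks of all vectors in $\cU$. Then $\dim\cU\leq N_1\sum_\tau k_\tau\dim\cC_\tau$. Since the blocks of a matrix in $\cB$ can be chosen independently,
\begin{align*}
\cB(\cU)=\Big(\sum_\tau\cM_\tau(\cC_\tau)\Big)^{N_1}.
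\end{align*}
By~\eqref{eq:hall}, $\dim\cB(\cU)\geq\dim\cU$. In particular, there are at least as many rows as columns.

Append unconstrained columns to make the matrices square. A subspace with a nonzero component in the new coordinates is sent onto the whole space, so the hypothesis of Lemma~\ref{lem:ncrank} holds. Delete the appended columns from the invertible matrix that the lemma provides. What remains is a packing of length $dN_1$. The last assertion follows by block-diagonal repetition.
\end{proof}

\subsection{Achievability via Packing}

We apply Lemma~\ref{lem:packing} at receiver $j$ with the types $\tau\in\{0,1,2,3\}$. A pair of type $0$ or $j$ is aligned at this receiver and occupies one column. A pair of type $\bj$ or $3$ occupies two. Accordingly, we set
\begin{align*}
\cM_\tau&=\{[\,\bH_{1j}x_1\,]:(x_1,x_2)\in\cN_\tau\}, &&\tau\in\{0,j\},\\
\cM_\tau&=\{[\,\bH_{1j}x_1\ \ \bH_{2j}x_2\,]:(x_1,x_2)\in\cN_\tau\}, &&\tau\in\{\bj,3\}.
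\end{align*}

\begin{claim}
\label{claim:hall}
A profile is $(\F\cup\{\infty\})$-feasible if and only if \eqref{eq:hall} holds at both receivers.
\end{claim}
\begin{proof}
Fix $j$. For nonzero $\cC_\tau$, the images $\cM_\tau(\cC_\tau)$ are as follows. Type $0$ gives $\cO_j$, and type $j$ gives $\cI_j$. Type $\bj$ gives $\cL_j(\theta)$ if $\cC_{\bj}$ is the line of slope $\theta$, and $\cL_j$ if it is the plane. Type $3$ gives $\cA_{ij}$ if $\cC_3$ is the $i$th coordinate axis, and $\cA_{1j}+\cA_{2j}$ otherwise.

We have $\cO_j\subseteq\cI_j\subseteq\cA_{ij}$ and $\cL_j(\theta_i)\subseteq\cA_{ij}$. Also $\cO_j\subseteq\cL_j(\theta)$ for $\theta\neq1$, because $\bH_{2j}x_2=-\bH_{1j}x_1$ on $\cN_0$. Now sort the instances of~\eqref{eq:hall}.
\begin{itemize}
\item $\cC_3$ is neither zero nor an axis. The strongest instance has every $\cC_\tau$ full, and it is (P10).
\item $\cC_3$ is the $i$th axis. We may take $\cC_0$ and $\cC_j$ full without changing the right-hand side. If $\dim\cC_{\bj}\leq1$, the strongest instance has $\cC_{\bj}=\cC_3$ and is (P8). If $\dim\cC_{\bj}=2$, we get (P9).
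\item $\cC_3=0$ and $\cC_j\neq0$. We may take $\cC_0$ full. Then $\dim\cC_{\bj}=0,1,2$ gives (P2), (P5), (P7).
\item $\cC_3=0$, $\cC_j=0$ and $\cC_0\neq0$. Then $\dim\cC_{\bj}=0,1,2$ gives (P1), (P4), (P6).
\item Only $\cC_{\bj}$ is nonzero. The line of slope $1$ gives (P3). For any other choice the image contains $\cO_j$, so the instance follows from the previous case.
\end{itemize}
Thus (P1)--(P10) are instances of~\eqref{eq:hall}, and they imply all the others.
\end{proof}

The linear program for $\Lambda(\F\cup\{\infty\})$ has integer coefficients, so it has a rational optimal profile. By Claim~\ref{claim:hall} and Lemma~\ref{lem:packing}, both receivers have packings of a common length $N$. Let $K=Nk$, and give type $\tau$ to $Nk_\tau$ of the indices $\ell\in\{1,\ldots,K\}$. For an index $\ell$ of type $\tau$, take a pair $(x_1^\ell,x_2^\ell)\in\cN_\tau^N$ whose coordinates in a fixed basis are indeterminates. Let ${\bf M}_j$ be the matrix with the columns
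\begin{align}
\label{eq:columns}
\begin{split}
&\bH_{1j}x_1^\ell\quad\text{for all }\ell,\\
&\bH_{2j}x_2^\ell\quad\text{for }\ell\text{ of type }\bj\text{ or }3 .
\end{split}
\end{align}
The packing at receiver $j$ shows that some maximal minor of ${\bf M}_j$ is a nonzero polynomial. As in the algebraic approach to multicast~\cite{KoetterMedard}, the product of the two minors is nonzero at some point of an extension field $\F_{p^e}$. Fix such a point. Then ${\bf M}_1$ and ${\bf M}_2$ both have full column rank.

For source symbols $a_\ell$ and $b_\ell$ in $\F_{p^e}$, the transmitters send
\begin{align*}
X_1=\sum_\ell a_\ell x_1^\ell,\qquad X_2=-\sum_\ell b_\ell x_2^\ell .
\end{align*}
At receiver $j$, an index of type $0$ or $j$ contributes $(a_\ell+b_\ell)\bH_{1j}x_1^\ell$. Any other index contributes $a_\ell\bH_{1j}x_1^\ell-b_\ell\bH_{2j}x_2^\ell$. Since the columns~\eqref{eq:columns} are independent, the receiver finds every $a_\ell+b_\ell$.

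The channel matrices have entries in $\F$. After a basis of $\F_{p^e}$ is chosen, one use over $\F_{p^e}$ is therefore $e$ uses over $\F$, and one sum over $\F_{p^e}$ is $e$ sums over $\F$. We obtain a linear code of length $eN$ and rate $\Lambda(\F\cup\{\infty\})$.

\subsection{Optimality among Linear Codes}

Given a linear code, put $\bF_j=\bH_{1j}\bV_1-\bH_{2j}\bV_2$. Choose a basis of $\ker\bF_1\cap\ker\bF_2$ (type $0$). Extend it to a basis of $\ker\bF_1$ (type $1$), and separately to a basis of $\ker\bF_2$ (type $2$). These vectors together are independent. Complete them to a basis $v_1,\ldots,v_K$ of $\F^K$ (type $3$). If $v_\ell$ has type $\tau$, then $(x_1^\ell,x_2^\ell):=(\bV_1v_\ell,-\bV_2v_\ell)$ lies in $\cN_\tau^N$.

The vectors $\bF_jv_\ell$ with $\ell$ of type $\bj$ or $3$ are independent, and $\bU_j$ maps them to zero. On the other hand, $\bU_j$ maps the vectors $\bH_{1j}x_1^\ell$ to the basis $(v_\ell)$. The two families together are therefore independent. Since $\bF_jv_\ell=\bH_{1j}x_1^\ell+\bH_{2j}x_2^\ell$, so are the columns~\eqref{eq:columns}. We thus have a packing at each receiver, with $k_\tau$ equal to the number of type-$\tau$ vectors divided by $N$. Lemma~\ref{lem:packing} and Claim~\ref{claim:hall} give $K/N\leq\Lambda(\F\cup\{\infty\})$. This completes the proof of Theorem~\ref{thm:general}.

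\section{Proof of Theorem~\ref{thm:adt}}
\label{sec:adt}

Let $\mu_j=\min(n_{1j},n_{2j})$, $\rho_j=\max(n_{1j},n_{2j})$ and $D'=\min(n_{11}+n_{22},n_{12}+n_{21})$. Non-degeneracy means that $D'<D$. Note that $\rho_j\leq D\leq\rho_1+\rho_2$.

\begin{lemma}
\label{lem:adt}
In a non-degenerate ADT network:
\begin{enumerate}
\item[$(1)$] The subspaces in Definition~\ref{def:profile} at a given receiver are totally ordered by inclusion. Moreover, $\dim\cA_{ij}=n_{ij}$, $\dim\cI_j=\mu_j$ and $\dim(\cA_{1j}+\cA_{2j})=\rho_j$.
\item[$(2)$] $\dim\cL_j=D-\rho_{\bj}$, and $\dim\cL_j(\theta)\geq D'-\rho_{\bj}$ for all $\theta$.
\item[$(3)$] $\cO_1=0$ or $\cO_2=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $\F^q$ with the ring $R=\F[t]/(t^q)$, so that $\bH_{ij}$ is multiplication by $t^{q-n_{ij}}$. All the subspaces in question are ideals. The ideals of $R$ are the nested spaces $t^\sigma R$, of dimension $\max(q-\sigma,0)$. This proves $(1)$.

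The $R$-module $\cN_{\bj}$ is generated by
\begin{align*}
\big(t^{\,n_{1\bj}-\mu_{\bj}},\,-t^{\,n_{2\bj}-\mu_{\bj}}\big),\qquad (t^{\,n_{1\bj}},0),\qquad (0,t^{\,n_{2\bj}}).
\end{align*}
Indeed, one coordinate of the first generator is a unit, so we can use it to clear that coordinate of any element of $\cN_{\bj}$. What remains is a multiple of one of the other two generators. Put
\begin{align*}
\sigma_1&=q+\rho_{\bj}-(n_{1j}+n_{2\bj}),\\
\sigma_2&=q+\rho_{\bj}-(n_{2j}+n_{1\bj}).
\end{align*}
The two sums in parentheses are $D$ and $D'$ in some order, so $\sigma_1\neq\sigma_2$. The map $(x_1,x_2)\mapsto(\bH_{1j}x_1,\bH_{2j}x_2)$ sends the first generator to $(t^{\sigma_1},-t^{\sigma_2})$, and the other two into $t^{\sigma_1}R\times t^{\sigma_2}R$. Hence $\cL_j(0)=t^{\sigma_1}R$ and $\cL_j(\infty)=t^{\sigma_2}R$. For any other $\theta$, the element $t^{\sigma_1}-\theta t^{\sigma_2}$ is a unit times $t^{\min(\sigma_1,\sigma_2)}$, so $\cL_j(\theta)=\cL_j$. This proves $(2)$.

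Item $(3)$ is a form of~\cite[Lemma~1]{SGG}; we include a short proof. Suppose that $(x_1,x_2)\in\cN_0$ has $\bH_{11}x_1\neq0$ and $\bH_{12}x_1\neq0$. Let $\omega_i$ be the lowest degree occurring in $x_i$. From $\bH_{1j}x_1=-\bH_{2j}x_2\neq0$ we get $\omega_1-n_{1j}=\omega_2-n_{2j}$ for $j=1,2$. This forces $D=D'$, a contradiction. So $\cN_0$ is the union of its subspaces $\{\bH_{11}x_1=0\}$ and $\{\bH_{12}x_1=0\}$, and therefore equals one of them.
\end{proof}

\emph{Upper bound.} Take a $\{0,1,\infty\}$-feasible profile. Constraint (P8) gives $k\leq\min_{i,j}n_{ij}$. By (P1) and Lemma~\ref{lem:adt}$(3)$, $k_0=0$. Since
\begin{align*}
(\mu_1+\rho_2)+(\mu_2+\rho_1)=D+D'\leq2D,
\end{align*}
we can choose $j$ with $\mu_j\leq D-\rho_{\bj}$. Apply (P9) to the weaker link into receiver $j$, and (P10) to receiver $\bj$:
\begin{align*}
k+k_{\bj}&\leq\max(\mu_j,D-\rho_{\bj})=D-\rho_{\bj},\\
k+k_j+k_3&\leq\rho_{\bj}.
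\end{align*}
Adding these gives $3k\leq D$.

\emph{Achievability.} Let $k=\min\{\min_{i,j}n_{ij},D/3\}$, and set
\begin{align*}
k_0=0,\quad k_j=\max(2k-\rho_j,0),\quad k_3=k-k_1-k_2 .
\end{align*}
If $k_1$ and $k_2$ are both positive, then $k_3=\rho_1+\rho_2-3k\geq0$. Otherwise $k_3\geq0$ because $k\leq\rho_j$ for both $j$. We check the constraints at receiver $j$ for all $\theta$.

Constraint (P1) is trivial. Constraints (P2), (P5) and (P8) follow from $k\leq\mu_j$, and (P10) reads $2k-k_j\leq\rho_j$. If $k_{\bj}=0$, then (P3), (P4) and (P6) are trivial, while (P7) and (P9) follow from $k\leq\mu_j$. If $k_{\bj}=2k-\rho_{\bj}$, then $2k\leq D'$ gives $k_{\bj}\leq D'-\rho_{\bj}$, which implies (P3) and (P4). In this case the left-hand sides of (P6), (P7) and (P9) are at most
\begin{align*}
k+k_{\bj}=3k-\rho_{\bj}\leq D-\rho_{\bj}=\dim\cL_j .
\end{align*}
The profile is thus $(\F\cup\{\infty\})$-feasible, and Theorem~\ref{thm:general} finishes the proof.

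\section{Proof of Theorem~\ref{thm:Luser}}
\label{sec:Luser}

Let $q=\max(m,n)$. Write $\bH_d={\bf G}^{q-n}$ for the direct link and $\bH_c={\bf G}^{q-m}$ for the cross link. One of these is the identity and the other is nilpotent, so $\bE:=\bH_d-\bH_c$ is invertible. The outputs are
\begin{align}
\label{eq:symmetric}
Y_j=\bE X_j+\bH_c\sum_{i=1}^LX_i .
\end{align}

\subsection{Achievability Proof}

The rate~\eqref{eq:Luser} is known from~\cite{SGG}, and it also follows quickly from Lemma~\ref{lem:packing}. Use a single type, with $\cM=\{[\,\bH_dx\ \ \bH_cx\,]:x\in\F^q\}$ and $k=\min\{m,n,q/2\}$. Every nontrivial linear combination of $\bH_d$ and $\bH_c$ has rank at least $\min(m,n)$, so \eqref{eq:hall} holds for lines. It holds for the plane because $2k\leq q$.

We obtain a matrix $\bV$ with $Nk$ columns such that $[\,\bH_d\bV\ \ \bH_c\bV\,]$ has full column rank. All transmitters use $\bV$. Receiver $j$ recovers $W_j$ and $\sum_{i\neq j}W_i$, and adds them.

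\subsection{Proof of Upper Bound for $L>p$}

The bound $\Cc\leq\min(m,n)$ is immediate from the second inequality in~\eqref{eq:fano}. For the remaining bound, we show that $p$ receivers jointly determine $p+1$ sources. Let
\begin{align*}
{\bf Y}=(Y_1,\ldots,Y_p),\qquad Z=(W_{p+2},\ldots,W_L),
\end{align*}
where $Z$ is empty if $L=p+1$.

\begin{claim}
\label{claim:Luser}
$H(W_1,\ldots,W_p\,|\,{\bf Y},W,Z)\leq(p+1)\epsilon$.
\end{claim}
\begin{proof}
Put $\tilde X=X_1+\cdots+X_p$ and $\tilde W=W_1+\cdots+W_p$. The common term in~\eqref{eq:symmetric} cancels when $p$ outputs are added, so $Y_1+\cdots+Y_p=\bE\tilde X$. Thus ${\bf Y}$ determines $\tilde X$. We get
\begin{align*}
H(W_{p+1}|{\bf Y},W,Z)&\overset{(a)}{\leq}H(\tilde W|\tilde X)\\
&\overset{(b)}{=}H(W|\tilde X,W_{p+1},Z)\\
&\overset{(c)}{\leq}H(W|Y_{p+1})\leq\epsilon .
\end{align*}
Here $(a)$ holds because $W$, $\tilde W$ and $Z$ determine $W_{p+1}$. Step $(b)$ holds because $(W_{p+1},Z)$ is independent of $(\tilde W,\tilde X)$. Step $(c)$ holds because receiver $p+1$ hears the first $p$ transmitters only through $\bH_c\tilde X$.

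Next, $({\bf Y},W_{p+1},Z)$ determines $\sum_{i=1}^LX_i$. By~\eqref{eq:symmetric} it then determines $X_1,\ldots,X_p$. Hence \eqref{eq:fano} gives $H(W_j|{\bf Y},W_{p+1},Z)\leq\epsilon$ for each $j\leq p$, and the claim follows from the chain rule.
\end{proof}

The sources $W_1,\ldots,W_p$ are jointly independent of $(W,Z)$. Moreover, $H(Y_j|W)=H(Y_j)-I(W;Y_j)\leq Nq-K+\epsilon$. Therefore
\begin{align*}
pK&=H(W_1,\ldots,W_p|W,Z)\\
&\leq\sum_{j=1}^pH(Y_j|W)+H(W_1,\ldots,W_p|{\bf Y},W,Z)\\
&\leq p(Nq-K)+(2p+1)\epsilon .
\end{align*}
This yields $\Cc\leq q/2$.

\subsection{Proof of Upper Bound for Linear Codes}

Now let $p$ be any prime and $L\geq3$. A linear code satisfies $\bU_j\bH_d\bV_j=\bU_j\bH_c\bV_i=\bI$ for $i\neq j$. Clearly $K\leq N\min(m,n)$. For $j\in\{1,2\}$ and $\bj=3-j$, define
\begin{align*}
\Delta_j&=\im\big(\bH_c(\bV_{\bj}-\bV_3)\big),\\
\bF_j&=\bH_d\bV_j-\bH_c\bV_{\bj},\\
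\mathcal{Z}_j&=\{w\in\F^K:\bF_jw\in\Delta_j\}.
\end{align*}
The kernel of $\bU_j$ has dimension $Nq-K$ and contains $\Delta_j+\im\bF_j$. Hence
\begin{align}
\label{eq:kernel}
Nq-K\geq\dim\Delta_j+K-\dim\mathcal{Z}_j,\qquad j=1,2 .
\end{align}

\begin{claim}
\label{claim:linear}
$\dim\mathcal{Z}_1+\dim\mathcal{Z}_2\leq\dim\Delta_1+\dim\Delta_2$.
\end{claim}
\begin{proof}
The map $\bE\bV_j$ is injective, so $\mathcal{S}_j:=\bE\bV_j\mathcal{Z}_j$ has the same dimension as $\mathcal{Z}_j$. We have
\begin{align}
\label{eq:EV}
\bE\bV_j=\bF_j-\bH_c(\bV_j-\bV_{\bj}),
\end{align}
and the image of $\bH_c(\bV_1-\bV_2)$ lies in $\Delta_1+\Delta_2$. Thus $\mathcal{S}_1+\mathcal{S}_2\subseteq\Delta_1+\Delta_2$.

Suppose that $y=\bE\bV_1w_1=\bE\bV_2w_2$ with $w_j\in\mathcal{Z}_j$. Then $\bV_1w_1=\bV_2w_2$, and applying $\bU_3\bH_c$ gives $w_1=w_2=:w$. So $(\bV_1-\bV_2)w=0$, and \eqref{eq:EV} shows that $y=\bF_jw\in\Delta_j$ for both $j$. Thus $\mathcal{S}_1\cap\mathcal{S}_2\subseteq\Delta_1\cap\Delta_2$. Adding the dimensions in the two inclusions proves the claim.
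\end{proof}

Summing~\eqref{eq:kernel} over $j$ and using Claim~\ref{claim:linear}, we find $2(Nq-K)\geq2K$. Hence $\Cl\leq q/2$, which completes the proof.

\section{Discussion}
\label{sec:discussion}

\subsection{On the Role of the Binary Field}

The converse in Section~\ref{sec:converse} handles three slopes. The values $\theta=0$ and $\theta=\infty$ correspond to the individual sources, and $\theta=1$ corresponds to their sum. Over $\F_2$ there are no other slopes, which is why the two bounds meet. They also meet over every field of characteristic $2$, since a network over $\F_{2^e}$ is a binary network with larger matrices.

For odd $p$, Theorem~\ref{thm:nonlinear} shows that the constraints for the remaining slopes can be violated by nonlinear codes. We do not know $\Cc$ for the scalar network in that theorem. It exceeds $0.515$, and it is at most $\frac23$ by (P1) and (P10).

\subsection{Few Users over an Odd Field}

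For $3\leq L\leq p$, we have not proved that \eqref{eq:Luser} is the capacity of general codes. In this range the upper bound with coefficient $\frac{L}{2L-1}$ from~\cite{SGG} is not improved, and Theorem~\ref{thm:Luser} says only that a code beating $\frac12$ must be nonlinear. The proof of Claim~\ref{claim:linear} adds and intersects subspaces that depend on the code, and we have not found an entropic counterpart of this step.

\subsection{Asymmetric Networks with More Users}

Four rates suffice to describe a two-user linear code because any two subspaces have a common adapted basis. This is false for three subspaces, so larger asymmetric networks will need a richer notion of profile. Their capacity remains open.

\section{Conclusion}

We have characterized the capacity of multicasting a modulo-$2$ sum over every two-transmitter two-receiver linear deterministic network, and over every symmetric ADT network with any number of users. Linear codes are optimal in all these cases. For two-user ADT networks the capacity has a closed form that is valid over every prime field. For general two-user channel matrices, $\F_2$ is the only prime field over which linear codes always suffice.

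\appendices

\section{Proof of Corollary~\ref{cor:invertible}}
\label{app:invertible}

After invertible changes of coordinates at the nodes, the network is $Y_1=X_1+X_2$, $Y_2=X_1+{\bf T}X_2$. For both $j$ we have $\cO_j=\ker({\bf T}-\bI)$ and $\cL_j(1)=\im({\bf T}-\bI)$. These two spaces intersect in dimension $r_1-r_2$. The spaces $\cI_j$, $\cL_j(0)$ and $\cL_j(\infty)$ all equal $\F^n$. Every constraint with right-hand side $n$ follows from (P10), so the linear program reduces to
\begin{align*}
k_0&\leq n-r_1, & k_0+k_j&\leq n-(r_1-r_2),\\
k_j&\leq r_1, & 2k-(k_0+k_j)&\leq n,
\end{align*}
for $j=1,2$. Summing the last constraint over $j$ gives $3k-k_0+k_3\leq2n$, and so $k\leq n-r_1/3$. Adding the two constraints in the right column gives $k\leq n-(r_1-r_2)/2$.

Conversely, let $k$ be the smaller of these two bounds, and put $u=2k-n\in[0,n]$. Set $k_0=\min(u,n-r_1)$, $k_1=k_2=u-k_0$ and $k_3=k-2u+k_0$. Then $k_3$ equals $n-k$ or $3n-r_1-3k$, and both are nonnegative. The four displayed constraints hold, so the profile is feasible.

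\section{Proof of Theorem~\ref{thm:nonlinear}}
\label{app:nonlinear}

In this network $\cO_1=0$ and $\cL_1(\lambda)=0$. Constraint (P4) with $j=1$ and $\theta=\lambda$ forces $k_0=k_2=0$, and then (P10) with $j=2$ gives $2k\leq1$. Letting the transmitters take turns achieves rate $\frac12$. Hence $\Cl=\frac12$.

The nonlinear code exploits the fact that different linear combinations of independent variables can have different entropies. This was studied in~\cite{LP} and applied to interference channels in~\cite{WSV}. We combine it with linear binning~\cite{KM} and the output-statistics method of~\cite{YAG}.

Let $\xi,\eta$ be i.i.d.\ on $\F$ and nonconstant. Put $h=H(\xi)$ and $h_\gamma=H(\xi+\gamma\eta)$. By symmetry, $h_{1/\lambda}=h_\lambda$. We show that
\begin{align}
\label{eq:nonlinear}
\Cc\geq\frac{h_\lambda}{h_1+h_\lambda}.
\end{align}
We use two standard properties of uniformly random matrices applied to memoryless sources. First, a linear hash whose rate exceeds the conditional entropy rate permits recovery from side information with vanishing error~\cite{Csiszar}. Second, a linear hash whose rate is below the entropy rate is asymptotically uniform in total variation. The latter is the leftover hash lemma~\cite{HILL} applied to the typical set.

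Fix a small $\delta>0$. Let ${\bf a},{\bf a}',{\bf b},{\bf b}'$ be independent strings, each consisting of $M$ i.i.d.\ copies of $\xi$. Put ${\bf u}_1=({\bf a},{\bf a}')$ and ${\bf u}_2=({\bf b},{\bf b}')$. Draw independent uniform matrices $\Phi,\Psi,\Gamma$ with $2M$ columns and with $N,J,K$ rows, respectively, where
\begin{align*}
N&=\lceil M(h_1+h_\lambda+\delta)\rceil,\\
J&=\lceil M(2h-h_\lambda+\delta)\rceil,\\
K&=\lfloor M(h_\lambda-2\delta)\rfloor .
\end{align*}
Let $X_1=\Phi({\bf a},{\bf a}')$ and $X_2=\Phi({\bf b},\lambda^{-1}{\bf b}')$. Then
\begin{align*}
Y_1&=\Phi({\bf a}+{\bf b},\ {\bf a}'+\lambda^{-1}{\bf b}'),\\
Y_2&=\Phi({\bf a}+\lambda{\bf b},\ {\bf a}'+{\bf b}').
\end{align*}
Each argument of $\Phi$ has entropy $M(h_1+h_\lambda)$, so each receiver recovers its argument with vanishing error. Since $\lambda\neq1$, the conditional entropy of ${\bf u}_1+{\bf u}_2$ given either argument is $M(2h-h_\lambda)$. A receiver that also knows $\Psi({\bf u}_1+{\bf u}_2)$ therefore recovers ${\bf u}_1+{\bf u}_2$. Finally, $J+K\leq M(2h-\delta)+1$, so each pair $(\Psi{\bf u}_i,\Gamma{\bf u}_i)$ is asymptotically uniform. Fix matrices for which all these error probabilities and variation distances tend to zero.

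Now reverse the order of generation. Let $c_i\in\F^J$ and $W_i\in\F^K$ be independent and exactly uniform. Transmitter $i$ draws ${\bf u}_i$ from its conditional law given $\Psi{\bf u}_i=c_i$ and $\Gamma{\bf u}_i=W_i$, or arbitrarily if this event has probability zero. This changes the joint law by $o(1)$ in total variation. Knowing $c_1+c_2$, each receiver thus obtains $\Gamma({\bf u}_1+{\bf u}_2)=W_1+W_2$ with vanishing error. The vectors $c_i$ and the randomness of the encoders are independent of the sources, so they can be fixed without increasing the sum of the two error probabilities. Letting $M\to\infty$ and then $\delta\to0$ proves~\eqref{eq:nonlinear}.

Take $\xi\in\{0,1\}$ with $\Pr(\xi=1)=\frac14$, and let $h_{\sf b}$ be the binary entropy function. The ratio in~\eqref{eq:nonlinear} does not depend on the base, so we compute in bits. Since $p$ is odd,
\begin{align*}
h_1=2h_{\sf b}(\tfrac14)-\tfrac38<1.248 .
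\end{align*}
If $\lambda\neq-1$, the values $0,1,\lambda,1+\lambda$ are distinct and $h_\lambda=2h_{\sf b}(\frac14)>1.62$. If $\lambda=-1$, then
\begin{align*}
h_\lambda=2h_{\sf b}(\tfrac14)-\tfrac58h_{\sf b}(\tfrac1{10})>1.329 .
\end{align*}
In both cases $\Cc>1.329/(1.248+1.329)>0.515$.

\end{document}
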